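\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Isolating blocks without lower semicontinuity]{Isolating blocks for multivalued semiflows without lower semicontinuity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Moreira and Valero constructed isolating blocks for multivalued semiflows whose solution sets depend lower semicontinuously on the initial value. We settle whether this hypothesis is needed. It can be removed in locally compact spaces, for semiflows with a backward compactness property, and for weakly continuous semiflows in reflexive Banach spaces. It cannot be removed in general: every infinite-dimensional normed space carries a semiflow which satisfies all the other hypotheses and whose global attractor is a single point with no isolating block.

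We also give a necessary and sufficient condition, in terms of solutions with small jumps, for the existence of a pair of exponential Lyapunov functions defining a block. The results are applied to reaction-diffusion inclusions with arbitrary polynomial growth and to delay equations without uniqueness.
\end{abstract}

\maketitle

\section{Introduction}

Conley's theory \cite{Conley} studies an isolated invariant set through the way in which solutions enter and leave its neighborhoods. The most convenient neighborhoods are the isolating blocks, whose boundary no solution can touch from the inside without leaving. Their existence was proved for smooth flows by Conley and Easton \cite{CE}. Wilson and Yorke \cite{WY} obtained them from Lyapunov functions, and Rybakowski \cite{Ryb} constructed them for semiflows on metric spaces which need not be locally compact.

Equations without uniqueness lead to multivalued semiflows \cite{Ball97,MeVa}. Indices of Conley type for multivalued flows were introduced in \cite{Mrozek,DG}, and the stability of isolating neighborhoods was studied in \cite{Thieme}. On compact metric spaces, Akin \cite{Akin} constructed Lyapunov functions and index pairs for semiflow relations. The closest work to ours is that of Moreira and Valero \cite{MV}. They proved that an isolated weakly invariant set with an admissible isolating neighborhood has an isolating block, provided that the solutions satisfy four standard axioms (K1)--(K4) and one more condition, (K5). The latter asks that every solution can be approximated by solutions starting at any prescribed nearby points. It already fails for $x'=\operatorname{sign}(x)\sqrt{|x|}$. It also fails for the inclusion studied in \cite{MV}, which is treated there by embedding it in a larger semiflow satisfying (K5).

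The natural question is whether (K1)--(K4) and admissibility are enough. We answer it as follows.

\begin{enumerate}
\item They are enough in locally compact spaces, for semiflows with a backward compactness property, and for semiflows in reflexive Banach spaces for which (K4) also holds in the weak topology (Theorem \ref{thm:main} and Corollary \ref{cor:lc}).
\item They are not enough in any infinite-dimensional normed space. In a Hilbert space they remain insufficient for compact semiflows with contractible solution sets (Theorem \ref{thm:counter}).
\item In any metric space, a block exists if isolation survives jumps of small total size in some equivalent metric. This condition is equivalent to the existence of a pair of exponential Lyapunov functions, and the result needs neither (K3), (K4) nor admissibility (Theorem \ref{thm:chain}). The condition follows from the hypotheses of \cite{MV}, so both abstract existence theorems of that paper are special cases.
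\end{enumerate}

As in \cite{WY,Ryb,MV}, our blocks are cut out by two monotone functions. The difficulty is to make these functions continuous, which is where \cite{MV} uses (K5). We use two other constructions. The first minimizes a discounted sum of jumps. Chains measured by the sum of their jumps are due to Easton \cite{Easton}, and their use for building Lyapunov functions, with a free choice of metric, comes from Fathi and Pageault \cite{FP}. The second is a space-time version of Nachbin's ordered Urysohn lemma \cite{Nachbin}; see \cite{Akin} for the use of that lemma in dynamics on compact spaces. To carry it out without local compactness we alternate between the weak and the norm topologies, by means of the binormality property studied in \cite{Kelly,Holicky,Kurka}.

Section \ref{sec:def} fixes the notation. The existence results are proved in Section \ref{sec:ex} and the counterexample is given in Section \ref{sec:counter}. Section \ref{sec:app} contains the applications.

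\section{Basic definitions}\label{sec:def}

Throughout, $(X,d)$ is a metric space, and $O_r(x)$, $\overline O_r(x)$ denote open and closed balls. We consider a family $\RR\subset C(\R^+,X)$, whose elements are called solutions, and the following axioms.

\begin{itemize}
\item[(K1)] Every point of $X$ is the initial value of some solution.
\item[(K2)] If $\phi\in\RR$ and $\tau\ge0$, then $\phi(\tau+\cdot)\in\RR$.
\item[(K3)] If $\phi,\psi\in\RR$ and $\phi(\tau)=\psi(0)$, then the function equal to $\phi$ on $[0,\tau]$ and to $\psi(\cdot-\tau)$ on $[\tau,\infty)$ is in $\RR$.
\item[(K4)] If $\phi_n\in\RR$ and $\phi_n(0)$ converges, then a subsequence of $\{\phi_n\}$ converges to a solution, uniformly on compact sets.
\end{itemize}
The associated multivalued semiflow is $G(t,x)=\{\phi(t):\phi\in\RR,\ \phi(0)=x\}$.

A \emph{complete trajectory} is a map $\phi:\R\to X$ with $\phi(\tau+\cdot)|_{\R^+}\in\RR$ for every $\tau\in\R$. We write $\Inv N$ for the union of the images of the complete trajectories contained in $N$. If $N$ is closed and $K=\Inv N\subset\inte N$, then $K$ is an \emph{isolated weakly invariant set} and $N$ is an \emph{isolating neighborhood} of $K$. A closed set $N$ is \emph{admissible} if $\{\phi_n(t_n)\}$ has a convergent subsequence whenever $\phi_n\in\RR$, $t_n\to\infty$ and $\phi_n([0,t_n])\subset N$.

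By a \emph{solution through} $x$ we mean a map $\phi:[-a,\infty)\to X$, $a\ge0$, with $\phi(\cdot-a)\in\RR$ and $\phi(0)=x$. The next definition is that of \cite{MV}. Conditions on negative times apply only when $a>0$.

\begin{definition}
Let $B$ be closed. A point $x\in\partial B$ is
\begin{enumerate}
\item an \emph{egress point} if each solution through $x$ is outside $B$ for small $t>0$ and in $B$ for small $t<0$;
\item an \emph{ingress point} if each solution through $x$ is in $\inte B$ for small $t>0$ and outside $B$ for small $t<0$;
\item a \emph{bounce-off point} if each solution through $x$ is outside $B$ for small $t\neq0$.
\end{enumerate}
The egress and bounce-off points form the \emph{exit set} $B^-$. An isolating neighborhood $B$ of $K$ is an \emph{isolating block} of $K$ if each point of $\partial B$ is of one of these three types and $B^-$ is closed.
\end{definition}

Theorem 3.9 of \cite{MV} gives an isolating block of $K\ne\emptyset$ when (K1)--(K4) hold, $K$ has an admissible isolating neighborhood, and the following condition is satisfied.

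\begin{itemize}
\item[(K5)] There is an open set $\mathcal O\supset K$ with this property. If $\phi\in\RR$, $\phi(0)\in\mathcal O$ and $x_n\to\phi(0)$, then, along a subsequence, there are $\phi_n\in\RR$ with $\phi_n(0)=x_n$ which converge to $\phi$ uniformly on compact subsets of $[0,t_\phi)$, where $t_\phi=\sup\{t:\phi([0,t])\subset\mathcal O\}$.
\end{itemize}

Given a closed set $N$ and $t\ge 0$, we write
\[
x\xrightarrow{t}y\quad\text{in }N
\]
if some $\phi\in\RR$ satisfies $\phi(0)=x$, $\phi(t)=y$ and $\phi([0,t])\subset N$. The words ``in $N$'' will usually be omitted. We put
\[
N_T^+=\{x: x\xrightarrow{T}y\text{ for some }y\},\qquad
N_T^-=\{y: x\xrightarrow{T}y\text{ for some }x\}.
\]
Under (K2) both sets decrease as $T$ grows. Let $A^+(N)$ be the set of initial values of solutions contained in $N$. Let $A^-(N)$ be the set of points $\phi(0)$, where $\phi$ is a complete trajectory with $\phi((-\infty,0])\subset N$. The following facts are standard; compare \cite[Proposition 3.1]{MV}.

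\begin{lemma}\label{lem:basic}
Assume (K1)--(K4) and let $N$ be closed and admissible.
\begin{enumerate}
\item[(i)] If $x_n\xrightarrow{t_n}y_n$, $x_n\to x$ and $t_n\to t$, then a subsequence of $\{y_n\}$ converges to a point $y$ with $x\xrightarrow{t}y$.
\item[(ii)] The sets $N_T^+$ are closed and their intersection is $A^+(N)$.
\item[(iii)] $A^-(N)$ is compact, and each of its neighborhoods contains $N_T^-$ for large $T$.
\item[(iv)] $\Inv N=A^+(N)\cap A^-(N)$, and this set is compact.
\end{enumerate}
\end{lemma}

\begin{proof}
Items (i) and (ii) follow from (K4) because $N$ is closed. For (iii), let $y_n=\phi_n(T_n)$ with $T_n\to\infty$ and $\phi_n([0,T_n])\subset N$. By admissibility, (K2), (K4) and a diagonal argument, there is a subsequence along which $\phi_n(T_n-k+\cdot)$ converges to a solution for every $k\in\mathbb N$. The limits fit together into a complete trajectory whose negative half lies in $N$. Thus a subsequence of $\{y_n\}$ converges to a point of $A^-(N)$. Since $A^-(N)\subset N_T^-$ for all $T$, both claims follow. The equality in (iv) comes from (K3), and compactness from (ii) and (iii).
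\end{proof}

\section{Existence of isolating blocks without condition (K5)}\label{sec:ex}

We first describe the functions that define a block and characterize their existence. We then construct them under hypotheses which involve only true solutions.

\subsection{Lyapunov pairs and chains}

In this subsection only (K1) and (K2) are assumed.

\begin{definition}
A \emph{Lyapunov pair} on a closed set $N$ consists of bounded continuous functions $g^+,g^-:N\to\R^+$ such that
\begin{itemize}
\item[(L1)] if $x\xrightarrow{t}y$, then $g^+(x)\le e^{-t}g^+(y)$ and $g^-(y)\le e^{-t}g^-(x)$;
\item[(L2)] there is $m>0$ such that $\max\{g^+,g^-\}\ge m$ on $\partial N$.
\end{itemize}
\end{definition}

\begin{proposition}\label{prop:block}
Let $g^\pm$ be a Lyapunov pair on $N$ and let $0<\delta<m$. Then
\[
B=\{x\in N: g^+(x)\le\delta,\ g^-(x)\le\delta\}
\]
is an isolating block of $K=\Inv N$. Moreover, $B\subset\inte N$ and $B^-=\{x\in B:g^+(x)=\delta\}$.
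\end{proposition}

\begin{proof}
The set $B$ is closed, and it lies in $\inte N$ by (L2). Hence the points at which both functions are smaller than $\delta$ are interior to $B$. Boundedness and (L1) force $g^\pm=0$ along any complete trajectory in $N$. So $B$ is an isolating neighborhood of $K$.

Let $x\in B$ satisfy $\max\{g^+(x),g^-(x)\}=\delta$, as every point of $\partial B$ does, and let $\phi$ be a solution through $x$. For small $|t|$ it stays in $N$, and (L1) applies. If $g^+(x)=\delta$, then $g^+(\phi(t))-\delta$ has the sign of $t$. If $g^-(x)=\delta$, then $g^-(\phi(t))-\delta$ has the sign of $-t$. A function which is smaller than $\delta$ at $x$ remains so for small $|t|$. Therefore $x\in\partial B$, and $x$ is an egress point if $g^-(x)<\delta$, an ingress point if $g^+(x)<\delta$, and a bounce-off point otherwise. By (K1) no ingress point is in $B^-$. This gives the formula for $B^-$, which shows that it is closed.
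\end{proof}

Let $\rho$ be a metric on $N$ which is equivalent to $d$, that is, which induces the same topology. A \emph{chain} in $N$ from $x$ to $y$ is a finite list
\[
y_0=x,\qquad x_1\xrightarrow{t_1}y_1,\ \dots,\ x_k\xrightarrow{t_k}y_k,\qquad x_{k+1}=y,
\]
where $k\ge0$ and $x,y\in N$. For $0\le i\le k$ it makes a jump of size $j_i=\rho(y_i,x_{i+1})$ at time $s_i=t_1+\dots+t_i$. Its \emph{duration} is $\tau=s_k$ and its \emph{defect} is $j_0+\dots+j_k$. Consider the condition:

\begin{itemize}
\item[(KC)] There are an equivalent metric $\rho$ on $N$ and $T,\varepsilon>0$ such that no point of $\partial N$ is both the end of one chain in $N$ and the beginning of another, each of duration $T$ and defect less than $\varepsilon$.
\end{itemize}

\begin{theorem}\label{thm:chain}
Assume (K1) and (K2). A closed set $N$ carries a Lyapunov pair if and only if it satisfies (KC). In that case $\Inv N$ has an isolating block contained in $\inte N$.
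\end{theorem}

\begin{proof}
Assume (KC) and define
\begin{align*}
g^+(x)&=\inf\Big\{e^{-\tau}+\sum_{i=0}^k e^{-s_i}j_i:\text{ chains beginning at }x\Big\},\\
g^-(x)&=\inf\Big\{e^{-\tau}+\sum_{i=0}^k e^{-(\tau-s_i)}j_i:\text{ chains ending at }x\Big\}.
\end{align*}
The chain from $x$ to $x$ with $k=0$ shows that $0\le g^\pm\le1$. Moving the beginning of a chain changes only $j_0$, and moving its end changes only $j_k$. Hence $g^\pm$ are $1$-Lipschitz for $\rho$.

Let $x\xrightarrow{t}y$. Placing this segment in front of a chain beginning at $y$ gives a chain beginning at $x$, and multiplies the expression in the first infimum by $e^{-t}$. Appending the segment to a chain ending at $x$ has the same effect on the second expression. This proves (L1).

Put $m=e^{-T}\min\{1,\varepsilon\}$. If $g^+(x)<m$, then some chain beginning at $x$ has $\tau>T$ and $\sum_{s_i\le T}j_i<\varepsilon$. Stopping it at time $T$ gives a chain of duration $T$ and defect less than $\varepsilon$. If $g^-(x)<m$, we obtain such a chain ending at $x$ by keeping the last $T$ units of time, which is allowed by (K2). So (KC) implies (L2).

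Conversely, let $g^\pm\le L$ be a Lyapunov pair, and take the equivalent metric
\[
\rho(x,y)=d(x,y)+|g^+(x)-g^+(y)|+|g^-(x)-g^-(y)|.
\]
A jump changes $g^\pm$ by at most its size. Applying (L1) to each segment of a chain from $x$ to $y$ of duration $T$ and defect less than $\varepsilon$, we get
\[
g^+(x)\le e^{-T}L+\varepsilon,\qquad g^-(y)\le e^{-T}L+\varepsilon.
\]
Thus (KC) holds as soon as $e^{-T}L+\varepsilon<m$. The last assertion is Proposition \ref{prop:block}.
\end{proof}

\subsection{Construction of Lyapunov pairs}

From now until the end of the section, (K1)--(K4) hold and $N$ is an admissible isolating neighborhood of $K\neq\emptyset$. Since $K$ is compact, for small $r>0$ the set
\[
M_r=\{x\in X:d(x,K)\le r\}
\]
lies in $N$ and is also an admissible isolating neighborhood of $K$. We will show that either of the following conditions can replace (K5).

\begin{itemize}
\item[(KB)] If $x_n\xrightarrow{t_n}y_n$ in $N$, $\{t_n\}$ is bounded and $\{y_n\}$ converges, then $\{x_n\}$ has a convergent subsequence.
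\item[(KW)] $X$ is a weakly closed subset of a reflexive Banach space, with the metric of the norm. If $\phi_n\in\RR$ and $\phi_n(0)$ converges weakly, then there are a subsequence and $\phi\in\RR$ such that $\phi_n(t_n)\wto\phi(t)$ whenever $t_n\to t$ in $\R^+$.
\end{itemize}

Condition (KB) holds when $N$ is compact, and also when (K4) is valid in reversed time. Weak continuity as in (KW) is a usual by-product of existence proofs by compactness; see for instance \cite{Ball04}. Under (KW) the set $M_r=X\cap(K+\overline O_r(0))$ is weakly compact. In that case we replace $N$ by one of the sets $M_r$, and so assume that $N$ is weakly compact.

The first lemma splits a set which avoids $K$ into a part with no long future in $N$ and a part with no long past.

\begin{lemma}\label{lem:split}
Let $\Sigma\subset N\setminus K$ be closed. There are $T>0$ and closed sets $E^+,E^-\subset N$ such that $E^+$ is the intersection of $N$ with a finite union of closed balls and
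\[
\Sigma\subset E^+\cup E^-,\qquad E^+\cap N_T^+=\emptyset,\qquad E^-\cap\cl N_T^-=\emptyset.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:basic}, the set $\Sigma\cap A^-(N)$ is compact and misses $A^+(N)$. Each of its points $x$ is therefore the center of a closed ball which misses some $N^+_{T_x}$. Finitely many of the corresponding open balls cover $\Sigma\cap A^-(N)$. Let $E^+$ be the part of $N$ in the union of these finitely many closed balls, and let $E^-$ be the part of $\Sigma$ outside the open ones. Then $E^-$ is closed and misses the compact set $A^-(N)$, so it misses a closed neighborhood of that set. By Lemma \ref{lem:basic}(iii), any sufficiently large $T$ will do.
\end{proof}

Let $M$ be closed. We call $h:M\times[0,T]\to[0,1]$ \emph{monotone} if
\[
h(y,s+t)\le h(x,s)\quad\text{whenever } x\xrightarrow{t}y\text{ in }M\text{ and }0\le s\le s+t\le T.
\]

\begin{lemma}\label{lem:pair}
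Let $\partial M\subset E^+\cup E^-$, and let $h^\pm$ be continuous monotone functions on $M\times[0,T]$ such that
\begin{equation}\label{eq:h}
\begin{aligned}
h^+(\cdot,0)&=0\text{ on }E^+\cap M, &\qquad h^+(\cdot,T)&=1\text{ on }M,\\
h^-(\cdot,0)&=0\text{ on }M, &\qquad h^-(\cdot,T)&=1\text{ on }E^-\cap M.
\end{aligned}
\end{equation}
Then a Lyapunov pair on $M$ is given by
\[
g^+(x)=\max_{0\le s\le T}e^{s-T}\big(1-h^+(x,s)\big),\qquad
g^-(x)=\max_{0\le s\le T}e^{-s}h^-(x,s).
\]
\end{lemma}

\begin{proof}
The functions are bounded, and they are continuous because $[0,T]$ is compact. By \eqref{eq:h}, $g^\pm\ge e^{-T}$ on $E^\pm\cap M$, which gives (L2). Let $x\xrightarrow{t}y$ in $M$ along the solution $\phi$, and let $s\in[0,T]$.

If $s+t>T$, then $h^+(x,s)\ge h^+(\phi(T-s),T)=1$. Otherwise
\[
e^{s-T}\big(1-h^+(x,s)\big)\le e^{s-T}\big(1-h^+(y,s+t)\big)\le e^{-t}g^+(y).
\]
If $s<t$, then $h^-(y,s)\le h^-(\phi(t-s),0)=0$. Otherwise
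\[
e^{-s}h^-(y,s)\le e^{-s}h^-(x,s-t)\le e^{-t}g^-(x).
\]
Taking maxima over $s$ we obtain (L1).
\end{proof}

To produce monotone functions under (KW) we need a separation property known as binormality. It was proved for separable Banach spaces by Holick\'y \cite{Holicky}. Kurka \cite{Kurka} proved it for all spaces belonging to a $\mathcal P$-class, and these include the reflexive spaces.

\begin{lemma}[\cite{Holicky,Kurka}]\label{lem:binormal}
In a Banach space which is separable or reflexive, let $F$ be weakly closed, let $H$ be norm closed, and suppose that $F\cap H=\emptyset$. Then there is a weakly open set $V\supset H$ whose norm closure misses $F$.
\end{lemma}

Only the separable case is used in our applications, and we recall its short proof. By the Lindel\"of property, $F$ is covered by the interiors of closed balls $D_1,D_2,\dots$ which miss $H$. Likewise, $H$ is covered by weakly open sets $V_1,V_2,\dots$ whose closures miss $F$. The set $V=\bigcup_n\big(V_n\setminus(D_1\cup\dots\cup D_n)\big)$ is weakly open and contains $H$. A point of $F\cap\inte D_k$ has the norm neighborhood $\inte D_k\setminus\bigcup_{n<k}\cl V_n$, which misses $V$.

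Put $Z=N\times[0,T]$ and, for $F\subset Z$,
\[
P(F)=\{(y,s+t)\in Z:(x,s)\in F,\ x\xrightarrow{t}y\}.
\]
By (K1) and (K3), $F\subset P(F)=P(P(F))$. We call $F$ \emph{saturated} if $P(F)=F$. Let $\sigma$ be the metric topology of $Z$ in case (KB), and its weak topology in case (KW). Topological terms without the prefix $\sigma$ refer to the metric topology of $Z$.

\begin{proposition}\label{prop:sep}
Assume (KB) or (KW). Let $F\subset Z$ be $\sigma$-closed, let $H\subset Z$ be closed, and suppose that $P(F)\cap H=\emptyset$. Then there is a continuous monotone function $h:Z\to[0,1]$ with $h=0$ on $F$ and $h=1$ on $H$.
\end{proposition}

\begin{proof}
\emph{Step 1. If $U$ is open, then $U^*=\{z\in Z:P(\{z\})\subset U\}$ is open.} Let $z_n\notin U^*$ and $z_n\to z$. Choose $z_n'\in P(\{z_n\})\setminus U$. By Lemma \ref{lem:basic}(i), a subsequence of $\{z_n'\}$ converges to a point of $P(\{z\})\setminus U$. Hence $z\notin U^*$. Note that $U^*$ is the largest saturated subset of $U$.

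\emph{Step 2. If $Q$ is $\sigma$-closed, then so is $P(Q)$.} Consider points $(y_n,s_n+t_n)\in P(Q)$, where $(x_n,s_n)\in Q$ and $x_n\xrightarrow{t_n}y_n$ along $\phi_n$. Passing to a subsequence, we have $s_n\to s$ and $t_n\to t$.

Under (KB), suppose that $y_n\to y$. A subsequence of $\{x_n\}$ converges to some $x$. Then $(x,s)\in Q$, and $x\xrightarrow{t}y$ by Lemma \ref{lem:basic}(i). Hence $P(Q)$ is closed.

Under (KW), we may assume that $x_n\wto x$, with $(x,s)\in Q$, and that $\phi_n$ converges to a solution $\phi$ as in (KW). For $0\le\tau\le t$, the point $\phi(\tau)$ is the weak limit of $\phi_n(\min\{\tau,t_n\})$, so it lies in $N$. Thus $x\xrightarrow{t}\phi(t)$ and $y_n\wto\phi(t)$. So $P(Q)$ is weakly sequentially compact, and it is weakly compact by the Eberlein--\v Smulian theorem.

\emph{Step 3. Let $Q\subset U$ be saturated sets, with $Q$ $\sigma$-closed and $U$ open. Then there are saturated sets $U'$ and $Q'$, with $U'$ open and $Q'$ $\sigma$-closed, such that}
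\[
Q\subset U'\subset Q'\subset U.
\]
There is a $\sigma$-closed set $L$ with $Q\subset\inte_Z L\subset L\subset U$. Under (KB) this is the normality of metric spaces. Under (KW), apply Lemma \ref{lem:binormal} to $Q$ and $Z\setminus U$ in the product of the ambient space with $\R$, and take $L=Z\setminus V$. By Steps 1 and 2, the sets $U'=(\inte_Z L)^*$ and $Q'=P(L)$ have the required properties.

\emph{Step 4.} Start from $Q_0=P(F)\subset U_1=(Z\setminus H)^*$. Repeated use of Step 3 gives, for each dyadic $q\in(0,1)$, saturated sets $U_q\subset Q_q$, respectively open and $\sigma$-closed, such that $Q_p\subset U_q$ whenever $0\le p<q\le1$. Define
\[
h(z)=\inf\{q\in(0,1)\text{ dyadic}:z\in U_q\},
\]
with $\inf\emptyset=1$. For $0<a<1$ the sets
\[
\{h<a\}=\bigcup_{0<q<a}U_q,\qquad \{h>a\}=\bigcup_{a<q<1}(Z\setminus Q_q)
\]
are open, so $h$ is continuous. It is monotone because each $U_q$ is saturated. Finally, $F\subset U_q\subset Z\setminus H$ for all $q>0$, which gives the values on $F$ and $H$.
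\end{proof}

We can now prove the main existence result.

\begin{theorem}\label{thm:main}
Assume (K1)--(K4), and let $K\ne\emptyset$ be an isolated weakly invariant set with an admissible isolating neighborhood $N$. Suppose that at least one of the conditions (KB), (KW), (K5) holds. Then, for all small $r>0$, the set $M_r$ carries a Lyapunov pair and satisfies (KC). In particular, every neighborhood of $K$ contains an isolating block of $K$.
\end{theorem}

\begin{proof}
Take $r$ so small that $M_{2r}\subset N$ and, in case (K5), also $M_{2r}\subset\mathcal O$. Apply Lemma \ref{lem:split} to $\Sigma=\partial M_r$ to obtain $T$ and $E^\pm$. By Lemma \ref{lem:pair} and Theorem \ref{thm:chain}, it suffices to find continuous monotone functions satisfying \eqref{eq:h} with $M=M_r$.

Assume (KB) or (KW). We apply Proposition \ref{prop:sep} to the pairs
\[
(F,H)=(E^+\times\{0\},\,N\times\{T\})\quad\text{and}\quad(F,H)=(N\times\{0\},\,E^-\times\{T\}).
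\]
In both cases $F$ is $\sigma$-closed, since closed balls of a Banach space are weakly closed. The condition $P(F)\cap H=\emptyset$ amounts to $E^\pm\cap N_T^\pm=\emptyset$. The restrictions of the resulting functions to $M_r\times[0,T]$ are the desired $h^+$ and $h^-$.

Assume (K5). Let $\chi:X\to[0,1]$ be continuous, equal to $1$ on $M_r$ and to $0$ outside $M_{2r}$. For a continuous $w:X\to[0,1]$ put
\[
J_w(\phi,t)=w(\phi(t))\min_{0\le\tau\le t}\chi(\phi(\tau)),\qquad
\Phi_w(x,t)=\sup\{J_w(\phi,t):\phi\in\RR,\ \phi(0)=x\}.
\]
By (K4), $\Phi_w$ is upper semicontinuous. To see that it is lower semicontinuous, let $(x_n,t_n)\to(x,t)$, and let $\phi(0)=x$ and $J_w(\phi,t)>0$. Then $\phi([0,t])\subset\mathcal O$, so $t<t_\phi$. By (K5), every subsequence has a further subsequence with solutions $\phi_n$ starting at $x_n$ such that $J_w(\phi_n,t_n)\to J_w(\phi,t)$. Hence $\liminf\Phi_w(x_n,t_n)\ge\Phi_w(x,t)$.

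If $x\xrightarrow{t}y$ in $M_r$, then (K3) gives $\Phi_w(x,t+s)\ge\Phi_w(y,s)$. So $h_w(x,s)=\Phi_w(x,T-s)$ is continuous and monotone on $M_r\times[0,T]$, and $h_w(\cdot,T)=w$ on $M_r$. Also, $J_w(\phi,T)>0$ implies $\phi(0)\in N_T^+$, $\phi(T)\in N_T^-$ and $w(\phi(T))>0$. We therefore obtain $h^+$ by taking $w\equiv1$, and $h^-$ by taking $w=1$ on $E^-$ and $w=0$ on $\cl N_T^-$.
\end{proof}

\begin{corollary}\label{cor:lc}
Assume only (K1)--(K4). Then every compact isolating neighborhood $N$ contains an isolating block of $\Inv N$. In particular, if $X$ is locally compact, every compact isolated weakly invariant set has an isolating block.
\end{corollary}

\begin{proof}
A compact set is admissible and satisfies (KB). If $\Inv N=\emptyset$, the empty set is a block.
\end{proof}

\begin{remark}
A Lyapunov pair for $\RR$ is also one for any subfamily of $\RR$. Hence Theorem \ref{thm:chain} covers not only Theorem 3.9 of \cite{MV}, but also Theorem 3.10 of that paper, where (K5) is imposed on a larger semiflow.
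\end{remark}

\section{A counterexample in infinite dimensions}\label{sec:counter}

In this section we show that (K5) cannot simply be deleted.

\begin{theorem}\label{thm:counter}
Every infinite-dimensional real normed space $X$ carries a family $\RR$ satisfying (K1)--(K4) with the following properties.
\begin{enumerate}
\item[(i)] The set of solutions with a given initial value is a point or an arc, and the only solution starting at $0$ is constant.
\item[(ii)] The point $0$ attracts bounded sets uniformly. Every bounded closed neighborhood of $0$ is an admissible isolating neighborhood of $\{0\}$.
\item[(iii)] The set $\{0\}$ has no isolating block.
\end{enumerate}
If $X=L^2(0,1)$, one can also arrange that $G(t,\cdot)$ maps bounded sets to relatively compact sets for every $t>0$.
\end{theorem}

We add to a linear contraction countably many segments along which solutions may slide. A solution can use at most one segment. A closed set, however, contains limits of end points of slides, and from these limits new slides can be reached.

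\subsection{Construction of the semiflow}

By Riesz's lemma for finite-dimensional subspaces, there are unit vectors $e_1,e_2,\dots$ with $\dist(e_k,Y_{k-1})=1$, where $Y_k=\operatorname{span}\{e_1,\dots,e_k\}$ and $Y_0=\{0\}$. Let $Y=\bigcup_kY_k$, and let $D\subset Y$ be the set of rational linear combinations of the $e_k$. Let $S(t)$ be a strongly continuous linear semigroup on $X$ such that
\[
\|S(t)\|\le e^{-t},\qquad S(t)e_k=e^{-\lambda_kt}e_k\quad\text{for some }\lambda_k\ge1.
\]
In general we take $S(t)=e^{-t}I$. In $L^2(0,1)$ we take the Dirichlet heat semigroup and its normalized eigenfunctions.

Let $(c_i,z_i,r_i)$, $i\ge1$, be a sequence which runs infinitely many times through each triple
\[
(c,z,r)\in D\times D\times\mathbb Q\quad\text{with}\quad 0<r\le1,\quad\|c-z\|\le3r.
\]
Choose $k_1<k_2<\cdots$ with $c_i,z_i\in Y_{k_i-1}$, and put
\[
\eta_i=1/i,\qquad p_i=z_i+r_ie_{k_i}+\eta_ie_{k_i+1},\qquad q_i=c_i+\eta_ie_{k_i+1}.
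\]
Let $\gamma_i:[0,\eta_i]\to X$ be the affine path from $p_i$ to $q_i$, and let $\Gamma_i$ be its image. Note that $0\notin\Gamma_i$ and $0<\|p_i-q_i\|\le4r_i\le 4$.

\begin{lemma}\label{lem:arcs}
\begin{enumerate}
\item[(a)] If $y\in\Gamma_i$, $t\ge0$ and $S(t)y\in\Gamma_j$, then $j=i$ and $t=0$.
\item[(b)] If $i_n\to\infty$ and the points $w_n\in\Gamma_{i_n}$ converge, then $\|w_n-q_{i_n}\|\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The last nonzero coordinate of a point of $\Gamma_i$ has index $k_i+1$ and value $\eta_i$. For $t>0$ the operator $S(t)$ preserves the index and strictly decreases the value. This proves (a).

For (b), write $w_n=q_{i_n}+\theta_n(p_{i_n}-q_{i_n})$ with $\theta_n\in[0,1]$. The limit $w$ of $\{w_n\}$ is in $\cl Y$, so
\[
\theta_nr_{i_n}-\eta_{i_n}\le\dist(w_n,Y_{k_{i_n}-1})\le\|w_n-w\|+\dist(w,Y_{k_{i_n}-1})\to0.
\]
Hence $\|w_n-q_{i_n}\|\le4\theta_nr_{i_n}\to0$.
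\end{proof}

The family $\RR$ consists of all orbits $S(\cdot)x$, together with the functions
\begin{equation}\label{eq:slide}
\phi(t)=\begin{cases}
S(t)x,&0\le t\le s,\\
\gamma_i(a+t-s),&s\le t\le s+b-a,\\
S(t-s-b+a)\gamma_i(b),&t\ge s+b-a,
\end{cases}
\end{equation}
where $s\ge0$, $0\le a<b\le\eta_i$ and $S(s)x=\gamma_i(a)$. We say that such a solution \emph{slides} along $\Gamma_i$, with entry time $s$, entry point $\gamma_i(a)$ and length $\ell=\|\gamma_i(b)-\gamma_i(a)\|\le4$. For $a=b$, formula \eqref{eq:slide} reduces to $S(\cdot)x$. For every $t\ge0$ we have
\begin{equation}\label{eq:near}
\|\phi(t)-S(t')x\|\le\ell\quad\text{for some }t'\ge0\text{ with }t-\eta_i\le t'\le t.
\end{equation}
Indeed, take $t'=t$, $t'=s$ and $t'=t-b+a$ in the three ranges of \eqref{eq:slide}. For a sequence of solutions $\phi_n$, we attach the index $n$ to all these data. Lemma \ref{lem:arcs}(b) gives:
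\begin{equation}\label{eq:short}
\text{if $i_n\to\infty$ and the entry points converge, then $\ell_n\to0$.}
\end{equation}

\subsection{Proof of Theorem \ref{thm:counter}}

\emph{The axioms and property (i).} Conditions (K1) and (K2) are clear. In (K3), the only case to check is the one in which both pieces contain a slide. The motion between the two slides is given by $S$. By Lemma \ref{lem:arcs}(a), it takes no time and both slides are on the same segment, so they merge into one.

The same lemma shows that an orbit $S(\cdot)x$ meets the disjoint union $\bigcup_i\Gamma_i$ at one time at most. If it does not meet it, as happens for $x=0$, there is one solution from $x$. If it meets it at $\gamma_i(a)$, the solutions from $x$ are parametrized continuously and injectively by $b\in[a,\eta_i]$. This proves (i).

For (K4), let $x_n=\phi_n(0)\to x$. If infinitely many $\phi_n$ do not slide, or if the entry times are unbounded, a subsequence converges to $S(\cdot)x$. Otherwise we may assume that $s_n\to s$, so that the entry points converge to $S(s)x$. If $i_n$ is constant along a subsequence, we make $a_n$ and $b_n$ converge and pass to the limit in \eqref{eq:slide}. If $i_n\to\infty$, then \eqref{eq:short} and \eqref{eq:near} show that $\phi_n\to S(\cdot)x$ uniformly on compact sets.

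\medskip
\emph{Property (ii).} Let $\{x_n\}$ be bounded and $t_n\to\infty$. We claim that $\phi_n(t_n)\to0$. It suffices to argue along subsequences, and solutions which do not slide present no difficulty. If $\{s_n\}$ is bounded, then for large $n$
\[
\|\phi_n(t_n)\|\le e^{-(t_n-s_n-1)}(\|x_n\|+4)\to0.
\]
If $s_n\to\infty$, the entry points tend to $0$. Each $\Gamma_i$ is compact and misses $0$, so $i_n\to\infty$. By \eqref{eq:near} and \eqref{eq:short},
\[
\|\phi_n(t_n)\|\le\ell_n+e^{1-t_n}\|x_n\|\to0.
\]
The claim follows. It implies that bounded closed sets are admissible and that $0$ is the only bounded complete trajectory.

\medskip
\emph{Compactness in $L^2(0,1)$.} Here $S(t)$ is compact for $t>0$. Fix $t>0$ and let $\{x_n\}$ be bounded. If no slide begins before time $t$, then $\phi_n(t)=S(t)x_n$. So assume that $s_n<t$. If $i_n=i$ is constant, then $\phi_n(t)$ lies in the compact set $S([0,t])\Gamma_i$. Suppose that $i_n\to\infty$. If $s_n\le t/2$, then $\phi_n(t)=S(t/4)\phi_n(3t/4)$ for large $n$, and $\{\phi_n(3t/4)\}$ is bounded. If $s_n>t/2$, a subsequence of the entry points converges. Then \eqref{eq:short} and \eqref{eq:near} give $\phi_n(t)-S(t_n')x_n\to0$, with $t_n'\ge t/2$ for large $n$. In each case $\{\phi_n(t)\}$ has a convergent subsequence.

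\medskip
\emph{Property (iii).} Suppose that $B$ is an isolating block of $\{0\}$. The complete trajectory $t\mapsto e^{-\lambda_1t}e_1$ is not contained in $B$, but it lies in $B$ for large $t$. Let $\tau$ be the supremum of the times at which it is outside $B$, and put $x=e^{-\lambda_1\tau}e_1$. Then
\begin{equation}\label{eq:x}
x\in B\cap\cl(Y\setminus B),
\end{equation}
and $S(t)x\in B$ for all $t\ge0$. So $x\in\partial B\setminus B^-$, and $x$ is an ingress point. Since $B^-$ is closed, there is $R\in(0,1)$ with $O_R(x)\cap B^-=\emptyset$.

We observe that
\begin{equation}\label{eq:trap}
\Gamma_i\subset O_R(x)\ \text{ and }\ p_i\in B\quad\Longrightarrow\quad q_i\in B.
\end{equation}
Otherwise the last point of the path $\gamma_i$ in $B$ would be a boundary point from which a solution leaves $B$ at once. It would then belong to $B^-\cap O_R(x)$.

The points $S(t)x$ lie in $Y\cap\inte B$ for small $t>0$. Hence we can choose $z\in D\cap\inte B$ with $\|z-x\|<R/8$. Call a rational number $r>0$ \emph{good} if
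\[
Y\cap\overline O_{2r}(z)\subset B.
\]
All small positive rationals are good. We claim that if $r\le R/4$ is good, then so is $3r/2$.

Let $c\in D$ with $\|c-z\|\le3r$. There are arbitrarily large $i$ with $(c_i,z_i,r_i)=(c,z,r)$. For those with $\eta_i\le\min\{r,R/8\}$ we have
\[
\|p_i-z\|\le2r\le R/2,\qquad\|q_i-z\|\le3r+\eta_i\le7R/8.
\]
Thus $p_i\in B$ and $\Gamma_i\subset O_R(x)$, so $q_i\in B$ by \eqref{eq:trap}. These points $q_i$ converge to $c$, whence $c\in B$. Such points $c$ are dense in $Y\cap\overline O_{3r}(z)$, and the claim follows.

By iteration there is a good $r>R/4$. Then $B$ contains $Y\cap\overline O_{R/2}(z)$, and hence $Y\cap O_{R/4}(x)$. This contradicts \eqref{eq:x}. \qed

\medskip
Together with Corollary \ref{cor:lc} and Lemma \ref{lem:basic}(iv), this gives the following dichotomy.

\begin{corollary}
For a real normed space $X$, the following statements are equivalent.
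\begin{enumerate}
\item For every family $\RR$ on $X$ satisfying (K1)--(K4), every isolated weakly invariant set with an admissible isolating neighborhood has an isolating block.
\item $X$ is finite-dimensional.
\end{enumerate}
\end{corollary}

\section{Applications}\label{sec:app}

\subsection{Reaction-diffusion inclusions}

Let $\Omega\subset\R^\nu$ be a bounded smooth domain. We consider
\begin{equation}\label{eq:rd}
\frac{\partial u}{\partial t}-\Delta u\in F(u)\ \text{ in }(0,\infty)\times\Omega,\qquad u|_{\partial\Omega}=0,
\end{equation}
in the phase space $X=L^2(\Omega)$, whose norm is denoted by $\|\cdot\|$. We assume:
\begin{itemize}
\item[(F1)] each $F(s)$, $s\in\R$, is a nonempty compact interval, and the graph of $F$ is closed;
\item[(F2)] there are $p\ge2$ and $c,\alpha>0$ such that, for all $s\in\R$ and $z\in F(s)$,
\[
|z|\le c(1+|s|^{p-1}),\qquad zs\le c(1+s^2)-\alpha|s|^p.
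\]
\end{itemize}
There is no Lipschitz condition and no relation between $p$ and $\nu$. The case $p=2$ includes $F(s)=H_0(s)+\omega s$ for any $\omega\in\R$, where $H_0(s)=\operatorname{sign}s$ for $s\ne0$ and $H_0(0)=[-1,1]$. For this nonlinearity, with $\nu=1$ and $0\le\omega<\pi^2$, blocks around the nonzero equilibria were obtained in \cite{MV}.

Put $Q_T=(0,T)\times\Omega$ and $p'=p/(p-1)$. A solution of \eqref{eq:rd} is a function $u$, belonging to $L^2(0,T;H_0^1(\Omega))\cap L^p(Q_T)$ for all $T$, such that $u_t-\Delta u=f$ in the sense of distributions for some measurable $f$ with $f\in F(u)$ a.e. Then $u_t\in L^2(0,T;H^{-1}(\Omega))+L^{p'}(Q_T)$. It is known that such a function is continuous with values in $X$, and that $\|u\|^2$ is absolutely continuous with derivative $2\langle u_t,u\rangle$; see \cite[Chapter II]{CV}. Hence, for $0\le s\le t$,
\begin{equation}\label{eq:energy}
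\|u(t)\|^2+2\int_s^t\big(\|\nabla u\|^2+\alpha\|u\|_{L^p}^p\big)\,d\tau\le\|u(s)\|^2+2c\int_s^t\big(|\Omega|+\|u\|^2\big)\,d\tau.
\end{equation}
Let $\RR$ be the set of all solutions. The next lemma follows from the usual compactness and energy arguments, which we include for completeness.

\begin{lemma}\label{lem:rd}
The family $\RR$ satisfies (K1)--(K4) and (KW), and bounded closed sets are admissible.
\end{lemma}

\begin{proof}
Conditions (K2) and (K3) are clear. Let $u_n$ be solutions, with selections $f_n$, such that $u_n(0)\wto u_0$. Put $V=H_0^1(\Omega)\cap L^p(\Omega)$, so that the embeddings $V\subset X\subset V'$ are compact. By \eqref{eq:energy} and Gronwall's lemma, $\{u_n\}$ is bounded in $L^\infty(0,T;X)$, $L^2(0,T;H_0^1(\Omega))$ and $L^p(Q_T)$. Therefore $\{f_n\}$ is bounded in $L^{p'}(Q_T)$ and $\{\partial_tu_n\}$ is bounded in $L^{p'}(0,T;V')$. The Aubin--Lions and Arzel\`a--Ascoli theorems give a subsequence such that, for every $T$,
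\[
u_n\to u\ \text{ in }L^2(Q_T),\text{ a.e., and in }C([0,T],V'),\qquad f_n\wto f\ \text{ in }L^{p'}(Q_T),
\]
and $u_n(s)\to u(s)$ in $X$ for a.a. $s$.

By Mazur's lemma, $\liminf f_n\le f\le\limsup f_n$ a.e. Both bounds belong to the interval $F(u)$ a.e., because $F$ is locally bounded and has closed graph. So $u\in\RR$. Boundedness in $X$ and uniform convergence in $V'$ give $u(0)=u_0$ and $u_n(t_n)\wto u(t)$ whenever $t_n\to t$. This is (KW).

By \eqref{eq:energy}, there is $L=L(T)$ such that the functions $\|u_n(\tau)\|^2-L\tau$ are nonincreasing on $[0,T]$. If $t_n\to t\in(0,T)$, then for a.a. $s<t$
\[
\limsup_{n\to\infty}\|u_n(t_n)\|^2\le\|u(s)\|^2+L(t-s).
\]
Letting $s\to t$, we conclude that $u_n(t_n)\to u(t)$ strongly. If $u_n(0)\to u_0$ strongly, the same inequality with $s=0$ covers $t=0$. This proves (K4). If $t_n\to\infty$ and the sets $u_n([0,t_n])$ lie in a fixed bounded set, we apply the strong convergence at time $1$ to $u_n(t_n-1+\cdot)$ and obtain admissibility.

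For (K1), let $F_n$ be the convolution of the Borel function $\max F$ with a nonnegative mollifier supported in $[-1/n,1/n]$. Then $F_n$ is smooth and $F_n(s)$ lies in the convex hull of $F([s-1/n,s+1/n])$. By Young's inequality, $F_n$ satisfies (F2) with constants independent of $n$. The Galerkin method gives a solution $u_n$ of the equation with nonlinearity $F_n$ and any prescribed initial value \cite[Chapter XV]{CV}. If $s_n\to s$, all cluster points of $\{F_n(s_n)\}$ lie in $F(s)$. Hence the first two paragraphs apply with $f_n=F_n(u_n)$ and produce a solution of \eqref{eq:rd}.
\end{proof}

\begin{theorem}
Assume (F1) and (F2). Every nonempty bounded isolated weakly invariant set of \eqref{eq:rd} is compact and has a base of neighborhoods in $L^2(\Omega)$ consisting of isolating blocks.
\end{theorem}

\begin{proof}
Intersect an isolating neighborhood with a large closed ball, and apply Lemmas \ref{lem:rd} and \ref{lem:basic} and Theorem \ref{thm:main}.
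\end{proof}

\subsection{Delay equations without uniqueness}

In a nonreflexive phase space one can try to verify (KC) directly. Let $X=C([-1,0],\R^\nu)$, and let $f:X\to\R^\nu$ be continuous with $|f(\psi)|\le c(1+\|\psi\|)$. Consider
\begin{equation}\label{eq:delay}
\xi'(t)=f(\xi_t),\qquad\text{where }\xi_t(\theta)=\xi(t+\theta).
\end{equation}
Solutions exist for all $t\ge0$ and all initial data \cite[Chapter 2]{HVL}, but they need not be unique. The curves $t\mapsto\xi_t$ form a family satisfying (K1) and (K2).

\begin{theorem}
Every bounded isolating neighborhood $N$ for \eqref{eq:delay} satisfies (KC) with the metric of the norm. Hence it contains an isolating block of $\Inv N$.
\end{theorem}

\begin{proof}
Suppose that (KC) fails for this metric. For each $n$ there is then a point $z_n\in\partial N$ which ends one chain and begins another, both of duration $n$ and defect less than $1/n$. Running through the two chains we obtain a right-continuous map $\gamma_n:[-n,n)\to N$ with $\|\gamma_n(0)-z_n\|<1/n$. It follows solutions, apart from finitely many jumps of total size less than $2/n$.

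Put $\xi^n(t)=\gamma_n(t)(0)$. Between jumps we have $(\xi^n)'=f(\gamma_n)$, and the function $s\mapsto\gamma_n(s)(t+\theta-s)$, $s\in[t+\theta,t]$, is constant. Therefore, for $1-n\le s\le t<n$ and $\theta\in[-1,0]$,
\[
\Big|\xi^n(t)-\xi^n(s)-\int_s^tf(\gamma_n(\tau))\,d\tau\Big|\le\frac2n,\qquad
|\gamma_n(t)(\theta)-\xi^n(t+\theta)|\le\frac2n.
\]
The function $f$ is bounded on $N$. By the first estimate and the Arzel\`a--Ascoli theorem, a subsequence of $\{\xi^n\}$ converges locally uniformly to a continuous $\xi:\R\to\R^\nu$. By the second, $\gamma_n(t)\to\xi_t$ in $X$ for every $t$. Dominated convergence shows that $\xi$ solves \eqref{eq:delay} on $\R$. So $t\mapsto\xi_t$ is a complete trajectory in $N$ through $\xi_0=\lim z_n\in\partial N$, which is impossible. Theorem \ref{thm:chain} now gives the block.
\end{proof}

\section{Conclusions}

Among normed spaces, the axioms (K1)--(K4) and admissibility guarantee isolating blocks exactly in finite dimensions. In infinite dimensions some further hypothesis is unavoidable, but it need not be lower semicontinuity. Weak continuity, backward compactness or stability under small jumps is enough, and these properties can be checked on the equation itself.

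Two questions are left open. First, (KC) characterizes the existence of Lyapunov pairs, and we do not claim that it is necessary for the existence of a single block. Second, we have not studied when the homotopy type of $B/B^-$ is independent of the block $B$. This would be the next step towards the index theory proposed in \cite{MV}.

\end{document}
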